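# The Brezis–Peletier conjecture and a priori bounds on smooth domains of the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Brezis–Peletier conjecture for the sub-Laplacian on every bounded smooth domain of the Heisenberg group, with no assumption on the characteristic set. More generally, we describe all blow-up of nearly critical positive solutions with bounded energy, and show that it never occurs at the boundary. We also prove the Gidas–Spruck a priori bound in the full subcritical range for contact-convex domains, which are generic in $\mathbb H^1$. On strictly starshaped domains, all positive solutions have uniformly bounded energy and size comparable to $(p^*-p)^{-1/2}$.

## 1. Introduction

On $\mathbb H^n=\mathbb C^n\times\mathbb R$, let $\nabla$ be the horizontal gradient, with components $X_j=\partial_{x_j}+2y_j\partial_t$ and $Y_j=\partial_{y_j}-2x_j\partial_t$. Let $\Delta=\sum(X_j^2+Y_j^2)$ and $Q=2n+2$. We write $D$ for the full Euclidean differential, and "critical point" refers to $D$.

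The dilations $\delta_r(z,t)=(rz,r^2t)$ have generator $Z$. Balls refer to the metric $d(\xi,\eta)=|\eta^{-1}\xi|$, where $|(z,t)|=(|z|^4+t^2)^{1/4}$. We put $d_O=\operatorname{dist}(\cdot,\mathbb H^n\setminus O)$. The fundamental solution of $-\Delta$ is $\Gamma(\xi,\eta)=\kappa\, d(\xi,\eta)^{-2n}$. The space $S^1_0(O)$ is the completion of $C_c^\infty(O)$ under $\|\nabla\cdot\|_2$. Its elements are extended by zero.

Throughout, $\Omega=\{\rho>0\}$ is a bounded connected open set with a $C^\infty$ defining function $\rho$. Its Green function is $G=\Gamma-H$ and its Robin function is $\mathcal R(\xi)=H(\xi,\xi)$. We study

$$-\Delta u=u^p,\quad u>0\ \text{ in }\Omega,\qquad u\in S^1_0(\Omega),\qquad 1<p\le p^*=\frac{Q+2}{Q-2}.\tag{1}$$

Put $\varepsilon=p^*-p$ and $\mathcal E(u)=\int|\nabla u|^2=\int u^{p+1}$. The Jerison–Lee bubble of height one is

$$U(z,t)=\Big(\big(1+\tfrac{|z|^2}{4n^2}\big)^2+\tfrac{t^2}{16n^4}\Big)^{-n/2}.$$

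Set $A=\int U^{p^*}$, $E=\int U^{p^*+1}$ and $\beta=(p^*+1)A^2/E$.

### Previous results

In $\mathbb R^N$, Brezis and Peletier [BP] conjectured that almost minimizing solutions blow up at a critical point of the Robin function, at an explicit rate. Han [H] and Rey [R] proved this. Wei [W] located the blow-up of least-energy solutions, and Bahri, Li and Rey [BLR] treated several bubbles. A priori bounds for subcritical $p$ are due to Gidas and Spruck [GS]; see also [FLN].

In $\mathbb H^n$ the obstacle is the boundary. Moving planes are unavailable, and solutions can lose regularity at characteristic points, where $\nabla\rho=0$. The best results I know are the following.

- Least-energy solutions concentrate at one point of $\overline\Omega$ [PPT1].
- Palatucci and Piccinini [PP] obtain the Brezis–Peletier asymptotics for least-energy solutions in the Korányi ball. They assume that the solutions are symmetric and uniformly bounded near the boundary. A localization result under geometric conditions near the characteristic set was announced in [PPT2].
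- Maalaoui, Martino and Pistoia [MMP] construct concentrating solutions in domains without characteristic points.
- The a priori bounds of Birindelli, Capuzzo Dolcetta and Cutrì [BCC] rest on Liouville theorems for supersolutions, which require $p\le Q/(Q-2)$. The theorem of Ma and Ou [MO] yields interior bounds for all $p<p^*$.
- Interior blow-up analysis is developed in [PR, QTW].

### New results

Below, $u_k$ solves (1) with exponent $p_k$, and $M_k=\|u_k\|_\infty$.

**Theorem A (Brezis–Peletier conjecture).** *Let $\Omega$ be any bounded smooth domain. Suppose $p_k\to p^*$ and $\mathcal E(u_k)\to E$, that is, the Sobolev quotients tend to the sharp constant. Along a subsequence there is an interior point $\xi_0\in\Omega$ such that*

$$D\mathcal R(\xi_0)=0,\qquad \varepsilon_kM_k^2\to\beta\,\mathcal R(\xi_0),\qquad M_ku_k\to A\,G(\cdot,\xi_0)$$

*locally uniformly in $\overline\Omega\setminus\{\xi_0\}$. For least-energy solutions, $\xi_0$ minimizes $\mathcal R$. In a Korányi ball the only minimum point of $\mathcal R$ is the centre.*

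In particular, both hypotheses of [PP] are unnecessary. The next theorem allows any number of bubbles.

**Theorem B.** *Let $\Omega$ be any bounded smooth domain. Suppose $p_k\le p^*$, $p_k\to p^*$, $\sup_k\mathcal E(u_k)<\infty$ and $M_k\to\infty$. Along a subsequence there are distinct interior points $\xi_1,\dots,\xi_N\in\Omega$, points $\xi_{j,k}\to\xi_j$, limits $b_j=\lim M_k/u_k(\xi_{j,k})$ with $\min b_j=1$, and $L\in[0,\infty)$ with the following properties.*

1. *$\mathcal E(u_k)\to NE$, and $u_k\le C\sum_j M_k\big(1+M_k^{1/n}d(\cdot,\xi_{j,k})\big)^{-2n}$ in $\Omega$.*
2. *$M_ku_k\to A\sum_j b_jG(\cdot,\xi_j)$ locally uniformly in $\overline\Omega\setminus\{\xi_1,\dots,\xi_N\}$.*
3. *$\varepsilon_kM_k^2\to\beta L$, and for every $j$*

$$b_j^2\mathcal R(\xi_j)-\sum_{i\ne j}b_ib_jG(\xi_j,\xi_i)=L,\qquad b_j\,D\mathcal R(\xi_j)=2\sum_{i\neq j}b_i\,D_1G(\xi_j,\xi_i).$$

Call $\Omega$ *contact-convex* if some smooth vector field, whose flow preserves the horizontal distribution, points strictly outward along $\partial\Omega$. By Giroux's theorem [Gi], such domains are $C^\infty$-open and dense among bounded smooth domains of $\mathbb H^1$. Call $\Omega$ *strictly starshaped* if, after a left translation, $Z$ is such a field. Examples are Korányi balls and Euclidean balls centred at $0$.

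**Theorem C (no energy assumption).** *Let $1<p_0<p_1<p^*$.*

*(a) If $\Omega$ is contact-convex, every solution of (1) with $p\in[p_0,p_1]$ satisfies $\|u\|_\infty\le C(\Omega,p_0,p_1)$.*

*(b) If $\Omega$ is strictly starshaped, there is $C=C(\Omega,p_0)$ such that every solution with $p\in[p_0,p^*)$ satisfies*

$$\mathcal E(u)\le C,\qquad u\le C\ \text{ on }\{d_\Omega<1/C\},\qquad C^{-1}\le(p^*-p)\|u\|_\infty^2\le C.$$

Thus on strictly starshaped domains Theorem B describes all positive solutions as $p\uparrow p^*$. I do not know whether the energy bound is automatic on every smooth domain.

The proofs use two boundary tools. The first is a Rellich inequality, proved by finite differences, that needs no regularity at characteristic points (Lemma 4.1). The second says that no finite configuration of point charges is in equilibrium in a blow-up limit of $\Omega$ (Proposition 4.4).

## 2. Quoted results

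**(F1) Local theory** [BLU, CDG, Da]. For $-\Delta w=aw$ with $a$ bounded, we use the scale-invariant forms of:

- the Harnack inequality and interior estimates;
- the local bound of a nonnegative subsolution by its $L^\theta$ mean, for any $\theta>0$;
- the weak Harnack inequality for nonnegative supersolutions;
- the Hölder estimate for zero boundary values, when the complement has positive density.

A nonnegative continuous function that is a subsolution where it is positive is a subsolution.

**(F2) Boundedness** [GV, LU]. Solutions of (1) are bounded. For $p=p^*$ this holds on every open set.

**(F3) Mean values** [BLU]. Let $\bar v(r)$ be the mean of $v$ over $\partial B_r(0)$ with respect to harmonic measure at $0$. Then $\bar v'(r)=2n\kappa\, r^{-2n-1}\int_{B_r}\Delta v$.

We also use four Liouville theorems for positive solutions of $-\Delta v=v^p$.

- **(L1)** [JL] If $p=p^*$, every entire solution in $L^{p^*+1}$ is a translate of $r^nU\circ\delta_r$ for some $r>0$. The multiples of these functions are the extremals of the Folland–Stein inequality.
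- **(L2)** [LU] If $p=p^*$ and $\Pi$ is a half-space with boundary parallel to the $t$-axis, there is no solution in $S^1_0(\Pi)$.
- **(L3)** [MO] If $1<p<p^*$, there is no entire solution.
- **(L4)** The classification in (L1) holds without integrability. This is [CLMR] for $n=1$. For $n\ge2$ it is the recent preprint [Li], and was obtained independently by J.-H. Li, Y.-L. Liu and X.-N. Ma.

Only Theorem C(b) depends on (L4).

Let $\alpha=2/(p-1)\ge n$. The *rescaling at $(\xi,r)$* of a solution $u$ on $O$ is $r^\alpha u(\xi\,\delta_r\,\cdot)$. It solves the same equation on $\delta_{1/r}(\xi^{-1}O)$, and its energy is multiplied by $r^{2(\alpha-n)}$. Thus rescaling with bounded $r$ preserves energy bounds.

## 3. Geometry and linear estimates at the boundary

A *model domain* is a set $\Pi=\{P>0\}$ of one of two kinds:

- a *vertical half-space*, where $P$ is a nonconstant affine function of $z$;
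- a *paraboloid*, where $P=\pm t+q(z)$ and $q$ is any real polynomial of degree at most two.

This class is invariant under left translations and dilations. Each $\Pi$ is connected and contains arbitrarily large balls. Noncharacteristic points are dense in $\partial\Pi$, because the horizontal distribution is not integrable.

Each $\Pi$ has a one-parameter group of left translations $\tau_s$ with

$$P\circ\tau_s=P+s.\tag{2}$$

For a paraboloid we take translations in $t$. We denote the generator by $V$.

Write $O_k\to\Pi$ if $O_k=\{\rho_k>0\}$ and $\rho_k$ converges in $C^\infty_{\rm loc}$ to a positive multiple of $P$.

**Lemma 3.1.** *Let $O=\Omega$ and $r_k\to0$, or let $O$ be a model domain and $r_k>0$ be arbitrary. If $\operatorname{dist}(\xi_k,\partial O)\le Cr_k$, then a subsequence of $O_k=\delta_{1/r_k}(\xi_k^{-1}O)$ converges to a model domain. For $O=\Omega$ one can take $\rho_k=\rho(\xi_k\delta_{r_k}\cdot)/N_k$ with $0<N_k\le Cr_k$.*

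*Proof.* After a bounded translation of $O_k$, assume $\xi_k\in\partial O$. The case of a vertical half-space is trivial. Otherwise, writing $\rho$ for the defining function of $O$, we have in $C^\infty_{\rm loc}$

$$\rho(\xi_k\delta_{r_k}(z,t))=r_k\ell_k(z)+r_k^2\big(c_kt+q_k(z)\big)+O(r_k^3).$$

For a paraboloid there is no remainder. Here $\ell_k$ is linear, the numbers $c_k$ and quadratic forms $q_k$ are bounded, and $|\ell_k|+|c_k|\ge c>0$.

Divide by $N_k=r_k|\ell_k|+r_k^2$. A subsequence converges to $\ell+\theta(c_\infty t+q)$, with $|\ell|+\theta=1$. If $\theta=0$, this defines a vertical half-space. If $\theta>0$, then $c_\infty\ne0$: for a paraboloid $c_k=\pm1$, and for $\Omega$ we have $\ell_k\to0$. So the limit defines a paraboloid. ∎

The following hold with a uniform $C$, for $O=\Omega$ and $r\le r_0$, and for a model domain $O$ and all $r>0$.

- **(G1)** If $\xi\in\partial O$, then $|B_r(\xi)\setminus O|\ge r^Q/C$.
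- **(G2)** If $\xi\in\partial O$ and $\theta>0$, then $|B_r(\xi)\cap\{0<d_O<\theta r\}|\le C\theta r^Q$.
- **(G3)** If $d_O(\xi)=r$, a path in $B_{Cr}(\xi)\cap\{d_O\ge r/C\}$ joins $\xi$ to a point $\xi'$ with $d_O(\xi')\ge4r$.

Indeed, rescale a sequence of counterexamples and apply Lemma 3.1. The limit domain provides an exterior ball for (G1) and a path for (G3), and these persist for large $k$. For (G2), note that $\rho_k\le Cd_{O_k}$ on $B_1$, and that $|B_1\cap\{0<\rho_k<s\}|\le Cs$ because $DP\ne0$.

By (G1), solutions of (1) are continuous on $\mathbb H^n$.

**Lemma 3.2.** *Let $O_k\to\Pi$ be as in Lemma 3.1. Let $w_k\ge0$ be continuous and vanish outside $O_k$. Suppose $-\Delta w_k=a_kw_k$ in $\{0<d_{O_k}<1/2\}$, with $|a_k|\le C$. If $(w_k)$ is locally bounded in $\{0<d_\Pi<1/2\}$, then it is bounded and equicontinuous near every point of $\partial\Pi$.*

*Proof.* We follow an idea from [DS]. Fix a small $\theta_0>0$. Starting at a point $\xi$ near the given boundary point, apply (G3) repeatedly until $d_{O_k}\ge\theta_0$. This takes $O(|\log d_{O_k}(\xi)|)$ steps, stays in $\{d_{O_k}<1/4\}$, and ends in a fixed compact subset of $\{0<d_\Pi<1/2\}$.

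The Harnack inequality gives $w_k\le Cd_{O_k}^{-m}$ for a fixed $m>0$. By (G2), $w_k^{1/(2m)}$ is locally bounded in $L^1$. Since $\Delta w_k\ge-Cw_k$ across the boundary, (F1) gives a uniform bound. Equicontinuity follows from (G1). ∎

**Lemma 3.3.** *Let $O_k\to\Pi$, let $\zeta_0\in\partial\Pi$ be noncharacteristic, and let $B\Subset\Pi$ be a ball. There are an arbitrarily small neighbourhood $\mathcal N$ of $\zeta_0$ and $c>0$ such that, for large $k$, every superharmonic $f\ge0$ on $O_k$ satisfies*

$$f\ge c\,m\,\rho_k\quad\text{on }\mathcal N\cap O_k,\qquad m=\inf_Bf.\tag{3}$$

*If $f$ is also smooth and vanishes continuously on $\partial O_k$, then for small $s$*

$$\int_{\mathcal N\cap\{0<\rho_k<s\}}|\nabla f|^2\ge c\,m^2s.\tag{4}$$

*Proof.* For $\zeta'\in\partial O_k$ near $\zeta_0$, put $g=\rho_k-|\cdot-\zeta'|_{\rm Euc}^2$. Let $T$ be the part of $\{g>0,\ \rho_k<\theta\}$ near $\zeta_0$. It lies within Euclidean distance $\sqrt\theta$ of $\zeta'$. For small fixed $\theta$ we have $|\nabla g|\ge c$ on $T$. Hence $e^{\lambda g}-1$ is subharmonic there for a large fixed $\lambda$.

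On $\partial T$, either $g=0$ or $\rho_k=\theta$. The second part lies in a fixed compact subset of $\Pi$, where $f\ge cm$ by the weak Harnack inequality. Comparison gives $f\ge cm\,g$ in $T$. Given $\zeta\in O_k$ near $\zeta_0$, choose $\zeta'$ to be its Euclidean nearest boundary point. Then $g(\zeta)\ge\rho_k(\zeta)/2$, which proves (3).

Choose a left-invariant horizontal field $X$ with $XP(\zeta_0)>0$. Its integral curves from a fixed boundary patch cross $\{0<\rho_k<s\}$ in time at most $Cs$. Along each, $f$ goes from $0$ to at least $cms$. Cauchy–Schwarz on each curve, followed by integration over the patch, gives (4). ∎

For a domain with defining function $\rho$, define the *boundary flux*

$$F(u;K)=\liminf_{s\downarrow0}\frac1s\int_{K\cap\{0<\rho<s\}}|\nabla u|^2,\qquad F(u)=F(u;\mathbb H^n).$$

**Corollary 3.4.** *There are $c,r_0>0$, depending only on $\Omega$, such that every solution of (1) satisfies*

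$$F(u;B_{2r}(\xi))\ge c\,r^{Q-3}\Big(\inf_{B_{r/4}(\xi)}u\Big)^2\qquad\text{whenever }0<r=d_\Omega(\xi)\le r_0.\tag{5}$$

*Proof.* Otherwise rescale a sequence of counterexamples with $r_k\to0$ and constants tending to zero. The limit $\Pi$ contains $B_1$ and has a noncharacteristic boundary point in $B_2$. The strip $\{0<\rho<s\}$ becomes $\{0<\rho_k<s/N_k\}$. So (4) bounds the left side of (5) below by $c\,r_k^{Q-2}N_k^{-1}(\inf u_k)^2$. Since $N_k\le Cr_k$, this is a contradiction. ∎

## 4. A Rellich inequality and two nonexistence results

Let $J(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1}$.

**Lemma 4.1.** *Let $u$ solve (1) with $p\ge p_0$. If $\Omega$ is contact-convex, then $F(u)\le C\mathcal E(u)$. If $\Omega$ is strictly starshaped, then $F(u)\le C\varepsilon\,\mathcal E(u)$.*

*Proof.* Let $\Phi_s$ be the flow of the outward contact field. If the field is only given near $\partial\Omega$, extend it by cutting off its contact Hamiltonian. For small $s>0$, the function $u_s=u\circ\Phi_s$ belongs to $S^1_0(\Omega)$ and vanishes on $\{0<\rho<c_0s\}$, for some $c_0>0$.

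Since $J'(u)=0$ and $u$ is bounded, Taylor's formula gives

$$
\begin{aligned}
J(u_s)-J(u)&\ge\tfrac12\|\nabla(u_s-u)\|_2^2-C_u\|u_s-u\|_2^2\\
&\ge\tfrac12\int_{\{0<\rho<c_0s\}}|\nabla u|^2-C_u\|u_s-u\|_2^2.
\end{aligned}\tag{6}
$$

For $v\in C_c^\infty(\Omega)$, interpolation between $L^2$ and Euclidean $H^1$, followed by the subelliptic estimate, gives

$$\|v\circ\Phi_s-v\|_2\le Cs^{1/2}\|v\|_{H^{1/2}}\le Cs^{1/2}\|\nabla v\|_2.$$

For each fixed such $v$, the left side is $O(s)$. By density, $\|u_s-u\|_2^2=o(s)$. So the constant $C_u$ disappears in the limit, and (6) yields

$$c_0F(u)\le2\liminf_{s\downarrow0}\frac{J(u_s)-J(u)}s.\tag{7}$$

Because $\Phi_s$ is contact, a change of variables gives $|J(u_s)-J(u)|\le Cs\,\mathcal E(u)$. This proves the first claim.

For $\Phi_s=\delta_{e^s}$ we have $J(u_s)=\big(\frac12e^{-2ns}-\frac1{p+1}e^{-Qs}\big)\mathcal E(u)$. Its derivative at $0$ is $\frac{n\varepsilon}{p+1}\mathcal E(u)$. ∎

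The next result is an analogue of the Esteban–Lions theorem. It was known for half-spaces and convex characteristic cones [LU, Ug, GV].

**Proposition 4.2.** *In a model domain $\Pi$, the equation $-\Delta v=v^{p^*}$ has no nonzero nonnegative solution in $S^1_0(\Pi)$.*

*Proof.* By (L2), we may assume that $\Pi$ is a paraboloid. A nonzero solution is bounded, continuous, and positive in $\Pi$.

Put $v_s=v\circ\tau_{-s}\in S_0^1(\Pi)$. Then $J(v_s)=J(v)$, and $v_s=0$ on $\{0<P<s\}$. The central element $(0,\pm s)$ is a product of four horizontal elements of length $O(\sqrt s)$. Hence $\|f\circ\tau_{-s}-f\|_2\le C\sqrt s\,\|\nabla f\|_2$ on $S^1_0(\mathbb H^n)$.

By density, $\|v_s-v\|_2^2=o(s)$. Thus (6) and (7) apply and give $F(v)=0$. This contradicts (4) with $O_k=\Pi$. ∎

**Lemma 4.3.** *If $h\ge0$ is harmonic in a model domain $\Pi$ and vanishes continuously on $\partial\Pi$, then $Vh\ge0$.*

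*Proof.* Assume $h>0$ and extend it by zero. Fix $s,\sigma>0$ and set

$$f=(1+\sigma)h-h\circ\tau_{-s}.$$

By (2), $f$ vanishes outside $\Pi$. It is continuous, and superharmonic in $\Pi$. Thus $f^-=\max(-f,0)$ is subharmonic on $\mathbb H^n$. It suffices to prove $f\ge0$, and then let $\sigma\to0$ and $s\to0$. We use the iteration of De Silva and Savin [DS].

Fix $\xi_0\in\partial\Pi$, and write $B_R=B_R(\xi_0)$. Call $R$ *good* if for some $m>0$

$$f\ge-m\ \text{ on }B_R,\qquad f\ge Km\ \text{ on }B_R\cap\{d_\Pi\ge\theta R\}.$$

*Step 1: for suitable $K\ge1$ and $\theta\le1/2$, if $R$ is good then so is $R/2$.*

Let $\xi\in B_{R/2}$ satisfy $\theta R/2\le d_\Pi(\xi)<\theta R$, and take $\xi'$ from (G3). If $\theta$ is small, the path lies well inside $B_R$, and $f+m\ge(K+1)m$ on $B_{\theta R}(\xi')$. The weak Harnack inequality along the path gives

$$f(\xi)+m\ge c_1(K+1)m,$$

with $c_1\in(0,1)$ independent of $\theta$ and $K$. Take $K=2/c_1$. Then $f\ge m$ on $B_{R/2}\cap\{d_\Pi\ge\theta R/2\}$.

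In $B_R$, the function $f^-$ is at most $m$ and vanishes outside $\{0<d_\Pi<\theta R\}$. By (G2) and subharmonicity, $f^-\le C\theta m\le m/K$ on $B_{R/2}$, if $\theta$ is small. So $R/2$ is good, with $m/K$ in place of $m$.

*Step 2: there are arbitrarily large good radii.*

Choose $R_k\to\infty$ so that $\delta_{1/R_k}(\xi_0^{-1}\Pi)$ converges to a model domain $\Pi'$. Let $h_k$ be $h(\xi_0\delta_{R_k}\cdot)$, normalized to equal $1$ at a fixed point of $\Pi'$. By the Harnack inequality and Lemma 3.2, a subsequence converges locally uniformly on $\mathbb H^n$ to a function $h'\geq0$ that is positive in $\Pi'$.

If $\tau_{-s}$ is left multiplication by $g$, the corresponding rescaling of $f$ is

$$(1+\sigma)h_k-h_k(g_k\,\cdot),\qquad g_k=\delta_{1/R_k}(\xi_0^{-1}g\,\xi_0)\to0.$$

This converges locally uniformly to $\sigma h'$. So $R_k$ is good for large $k$.

Finally, given $\xi\in\Pi$, let $\xi_0$ be a nearest boundary point. The two steps give a good radius $R\in(d_\Pi(\xi),2d_\Pi(\xi)]$. Hence $f(\xi)>0$. ∎

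**Proposition 4.4.** *Let $w\ge0$ vanish continuously on the boundary of a model domain $\Pi$. Suppose $-\Delta w=\sum_{j=1}^Nb_j\boldsymbol\delta_{\zeta_j}$ in $\Pi$, with $N\ge1$, distinct $\zeta_j$, and $b_j>0$. Put $h_j=w-b_j\Gamma(\cdot,\zeta_j)$. Then*

$$\sum_j b_j\,Vh_j(\zeta_j)>0.$$

*Proof.* Let $G_\Pi=\Gamma-H_\Pi$ be the Green function of $\Pi$. It is symmetric, satisfies $0\le G_\Pi\le\Gamma$, and vanishes continuously on $\partial\Pi$. The function $H_\Pi$ is smooth on $\Pi\times\Pi$.

The function $h=w-\sum b_jG_\Pi(\cdot,\zeta_j)$ is harmonic, vanishes on $\partial\Pi$, and has nonnegative lower limit at infinity. So $h\ge0$, and $Vh\ge0$ by Lemma 4.3.

Fix $\eta\in\Pi$. Since $\Gamma$ is translation invariant,

$$\phi_s(\xi):=H_\Pi(\xi,\eta)-H_\Pi(\tau_s\xi,\tau_s\eta)=G_\Pi(\tau_s\xi,\tau_s\eta)-G_\Pi(\xi,\eta).$$

This function is harmonic in $\Pi$, tends to zero at infinity, and is nonnegative on $\partial\Pi$. By (2) and (3), $\phi_s\ge cs$ on a fixed boundary patch, for all small $s>0$.

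Let $\omega>0$ be the harmonic function vanishing at infinity whose boundary value is a bump function supported in that patch. Then $\phi_s\ge cs\,\omega$. Consequently

$$\frac{d}{ds}\Big|_{s=0}H_\Pi(\tau_s\xi,\tau_s\eta)<0\qquad\text{for all }\xi,\eta\in\Pi.$$

By symmetry of the kernels,

$$\sum_jb_jVh_j(\zeta_j)=\sum_jb_jVh(\zeta_j)+\frac12\frac{d}{ds}\Big|_{s=0}\Big[\sum_{i\ne j}b_ib_j\Gamma(\tau_s\zeta_i,\tau_s\zeta_j)-\sum_{i,j}b_ib_jH_\Pi(\tau_s\zeta_i,\tau_s\zeta_j)\Big].$$

The terms with $\Gamma$ do not depend on $s$, so the right side is positive. ∎

## 5. Interior blow-up

This section follows the method of Schoen and Y. Y. Li [L]; see [PR, QTW] for CR versions. We prove the forms we need. Unless stated otherwise, $p_k\le p^*$ and $p_k\to p^*$.

Entire limits are identified by (L4). For solutions of (1) with bounded energy, all these limits lie in $L^{p^*+1}$, and (L1) suffices.

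**Lemma 5.1.** *Let $u_k>0$ solve $-\Delta u_k=u_k^{p_k}$ in $B_4$. Suppose $Du_k(0)=0$, $u_k\le C|\xi|^{-\alpha_k}$ and $\sup u_k\to\infty$. Put $m_k=u_k(0)$. Then $m_k/\sup u_k\to1$, and along a subsequence the following hold in $B_3$:*

$$u_k\le Cm_k(1+m_k^{1/n}|\xi|)^{-2n},\qquad m_ku_k^{p_k}\rightharpoonup A\boldsymbol\delta_0,\qquad u_k^{p_k+1}\rightharpoonup E\boldsymbol\delta_0.$$

*Moreover $m_ku_k\to A(\Gamma(\cdot,0)+h)$ smoothly away from $0$, where $h$ is harmonic and*

$$Dh(0)=0,\qquad \varepsilon_km_k^2\to-\beta h(0).$$

*Proof.* Rescale at a maximum point so that the maximum is $1$. The rescalings converge smoothly to $U$. By the pointwise hypothesis, the images of $0$ stay bounded. They are critical points, so they converge to the only critical point of $U$. Therefore $m_k/\sup u_k\to1$, and

$$v_k:=m_k^{-1}u_k\circ\delta_{\mu_k}\to U,\qquad\mu_k=m_k^{-1/\alpha_k}.$$

Since $v_k^{p_k-1}\le C|\zeta|^{-2}$, the Harnack inequality makes $v_k$ comparable to $\bar v_k(r)$ on $\partial B_r$, for $r\le3/\mu_k$.

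*Decay.* Put

$$q_k(r)=\frac{r^{2n}\bar v_k(r)}{\kappa\int_{B_r}v_k^{p_k}}.$$

By (F3), $r\bar v_k'/\bar v_k=-2n/q_k$. For $U$, the corresponding quotient tends to $1$ as $r\to\infty$. Fix $R$ such that it is less than $1+1/Q$ on $[R,\infty)$. Let $R_k\le1/\mu_k$ be maximal with $q_k\le1+1/Q$ on $[R,R_k]$. Then $R_k\to\infty$.

Integrating, and using that $\bar v_k$ decreases, we get

$$v_k\le C(1+|\zeta|)^{-\gamma}\ \text{ on }B_{3R_k},\qquad\gamma=\frac{2nQ}{Q+1}.$$

Since $\gamma p^*>Q$, dominated convergence gives $\int_{B_{3R_k}}v_k^{p_k}\to A$ and $\int_{B_{3R_k}}v_k^{p_k+1}\to E$, and likewise on $B_{R_k}$. The bound on $q_k$ now improves the decay to $v_k\le C(1+|\zeta|)^{-2n}$ on $B_{3R_k}$.

Set $w_k=R_k^{2n}v_k\circ\delta_{R_k}$. In $B_3$ we have $w_k\le C|\xi|^{-2n}$ and

$$-\Delta w_k=\lambda_kw_k^{p_k}\rightharpoonup A\boldsymbol\delta_0,\qquad\lambda_k=R_k^{Q-2np_k}\to0.$$

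So a subsequence converges, in $L^1_{\rm loc}$ and smoothly away from $0$, to $w=A(\Gamma+h)$. Here $\Gamma=\Gamma(\cdot,0)$ and $h$ is harmonic.

*Pohozaev identities.* Fix $\chi\in C_c^\infty(B_3)$ equal to $1$ near $0$, and put

$$W(f,g)=\int(f\nabla g-g\nabla f)\cdot\nabla\chi.$$

If one argument is smooth and the other is a distribution that is smooth away from $0$, then $W(f,g)=\langle-\Delta g,\chi f\rangle-\langle-\Delta f,\chi g\rangle$.

Let $Y$ be a homogeneous right-invariant vector field. We have $\Delta Y=Y\Delta$ and $\Delta Z=(Z+2)\Delta$. Integration by parts gives

$$W(w_k,Yw_k)=O(\lambda_k),\qquad W(w_k,(Z+n)w_k)=\frac{2n\varepsilon_k}{p_k+1}\,\lambda_k\!\int\chi w_k^{p_k+1}+O(\lambda_k).$$

Here $\lambda_k\int\chi w_k^{p_k+1}=R_k^{2n}(E+o(1))$.

Now evaluate the left sides at $w$. The terms quadratic in $h$ vanish. So do those quadratic in $\Gamma$: they are independent of $\chi$, but dilating $\chi$ multiplies them by a nontrivial power. Since $(Z+n)\Gamma=-n\Gamma$, the mixed terms give

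$$W(w,Yw)=-2A^2\,Yh(0),\qquad W(w,(Z+n)w)=-2nA^2h(0).$$

Thus $Dh(0)=0$ and $\varepsilon_kR_k^{2n}\to-\beta h(0)$. In particular $h(0)\le0$.

*Conclusion.* We have $q_k(R_k)\to1+h(0)/\kappa\le1$. By maximality, $R_k=1/\mu_k$ for large $k$. Hence $\varepsilon_k=O(\mu_k^{2n})$, so $m_k\mu_k^n=\mu_k^{n-\alpha_k}\to1$. Therefore $w_k=(1+o(1))m_ku_k$, and all the claims follow. ∎

**Lemma 5.2.** *Let $O$ be open and connected. Let $v_k$ be positive solutions, defined on each compact subset of $O$ for large $k$. Let $S_k$ be a set of critical points of $v_k$. Suppose that on each compact subset of $O$ the points of $S_k$ are uniformly separated and*

$$v_k\le C\big(1+\operatorname{dist}(\cdot,S_k)^{-\alpha_k}\big).$$

*Then, along a subsequence, one of the following holds.*

*(i) $(v_k)$ is locally bounded.*

*(ii) There are a nonempty locally finite set $\{\zeta_j\}\subset O$, points $\zeta_{j,k}\in S_k$ tending to $\zeta_j$, and $m_k\to\infty$, such that $m_k/v_k(\zeta_{j,k})\to b_j\in(0,\infty)$. Locally uniformly away from $\{\zeta_j\}$, we have $m_kv_k/A\to w>0$, where $-\Delta w=\sum b_j\boldsymbol\delta_{\zeta_j}$. The functions $h_j=w-b_j\Gamma(\cdot,\zeta_j)$ satisfy*

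$$Dh_j(\zeta_j)=0,\qquad\varepsilon_km_k^2\to-\beta b_jh_j(\zeta_j).\tag{8}$$

*Proof.* Pass to a subsequence along which $S_k$ converges locally, and near each limit point $v_k$ is either bounded or has supremum tending to infinity. Let $\{\zeta_j\}$ be the limit points of the second kind. If there are none, (i) holds.

Otherwise Lemma 5.1 applies at each $\zeta_{j,k}$, after a translation and a fixed dilation. On the connected set $O\setminus\{\zeta_j\}$, the potentials $v_k^{p_k-1}$ are locally bounded. By the Harnack inequality, $v_k$ is locally comparable there to $1/v_k(\zeta_{j,k})$, for every $j$. So all these heights are comparable. Take $m_k=v_k(\zeta_{1,k})$ and a diagonal subsequence. ∎

We next select the peaks, following an idea of Druet and Hebey. Let $O$ be bounded and let $u\in C(\overline O)$ be a positive solution in $O$. Put $\ell=u^{-1/\alpha}$, and let $\mathcal C$ be the compact set of critical points with $\ell\le d_O$.

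Choose points of $\mathcal C$ successively. At each step, maximize $u$ among those $\xi\in\mathcal C$ whose distance from all earlier points is at least $\ell(\xi)$. The process stops because $\ell$ is bounded below. The resulting finite set $S(u)$, possibly empty, satisfies

$$d(\xi,\xi')\ge\max\{\ell(\xi),\ell(\xi')\}\ \text{ for distinct }\xi,\xi'\in S(u),\qquad\operatorname{dist}(\cdot,S(u))<\ell\ \text{ on }\mathcal C.\tag{9}$$

**Lemma 5.3.** *For a sequence $u_k$ of such solutions on $O$, put $S_k=S(u_k)$. There are $C,c>0$ such that, for large $k$:*

*(a) $u_k\le C\min\{d_O,\operatorname{dist}(\cdot,S_k)\}^{-\alpha_k}$;*

*(b) $d(\xi,\xi')\ge c\,d_O(\xi)$ for distinct $\xi,\xi'\in S_k$.*

*Proof.* (a) The function $\varphi_k=\min\{d_O,\operatorname{dist}(\cdot,S_k)\}$ is $1$-Lipschitz. Let $y_k$ maximize $\varphi_k/\ell_k$, and suppose the maximum tends to infinity. The rescalings at $(y_k,\ell_k(y_k))$ equal $1$ at $0$ and are at most $1+o(1)$ on compact sets. So they converge to $U$.

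Since $U$ has a strict maximum, $u_k$ has a critical point at distance $o(\ell_k(y_k))$ from $y_k$. This point belongs to $\mathcal C$ and violates (9).

(b) For $\xi\in S_k$, let $\sigma_k(\xi)$ be its distance to the rest of $S_k$. Let $\xi_k\in S_k$ maximize $d_O/\sigma_k$, and suppose the maximum tends to infinity. Rescale at $(\xi_k,\sigma_k(\xi_k))$. By maximality, the rescaled points are $(1-o(1))$-separated on compact sets. So Lemma 5.2 applies on $\mathbb H^n$.

Two of the rescaled points converge to $0$ and to some $\zeta'$ with $|\zeta'|=1$. By (9), the rescaled solution is at least $1$ at both.

In case (i), the limit is a positive entire solution with two critical points, which is impossible. In case (ii), both points are poles of $w$, with weights $b,b'>0$. The minimum principle gives $w\ge b\Gamma(\cdot,0)+b'\Gamma(\cdot,\zeta')$. So the regular part of $w$ at $0$ is positive, contrary to (8). ∎

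**Proposition 5.4.** *Let $I\subset(1,p^*]$ be compact. Every positive solution $u\in C(\overline{B_4})$ of $-\Delta u=u^p$ with $p\in I$ satisfies*

$$\int_{B_1}u^{p+1}\le C,\qquad\varepsilon\int_{B_1}u^{p+1}\le C\Big(\inf_{B_1}u\Big)^2,\qquad C=C(n,I).$$

*If $p^*\notin I$, the proof does not use (L4).*

*Proof.* It suffices to prove the bounds along a subsequence of any sequence $u_k$. If $u_k$ is locally bounded, they follow from the Harnack inequality.

Local boundedness always holds if $\lim p_k<p^*$. Otherwise the rescaling in Lemma 5.3(a), with $\varphi_k=d_{B_4}$, would contradict (L3).

If $p_k\to p^*$, Lemma 5.3 allows us to apply Lemma 5.2 on $B_4$. In case (ii), there are finitely many poles in $\overline{B_2}$, and each carries energy $E+o(1)$. The minimum principle on a slightly larger ball gives $\inf_{B_1}u_k\ge c/m_k$. Finally, $\varepsilon_k\le Cm_k^{-2}$ by (8). ∎

## 6. Proof of Theorem B

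Let $S_k=S(u_k)$, with $O=\Omega$. We first record a consequence of Proposition 4.2.

**(∗)** *Let $v_k$ be rescalings of $u_k$ at scales tending to zero, with domains converging to a model domain $\Pi$. If $(v_k)$ is locally bounded on $\mathbb H^n$, then $v_k\to0$ locally uniformly.*

Indeed, $(v_k)$ is equicontinuous by (F1) and (G1). Any limit $v$ solves the critical equation in $\Pi$ and vanishes outside $\Pi$. The energy bound gives $v\in L^{p^*+1}$ and $\nabla v\in L^2$. Cutting off at infinity and truncating at small positive levels shows that $v\in S^1_0(\Pi)$. Hence $v=0$.

**Step 1.** We claim that

$$u_k\le C\big(1+\operatorname{dist}(\cdot,S_k)^{-\alpha_k}\big)\quad\text{in }\Omega.\tag{10}$$

Let $y_k$ maximize $\min\{1,\operatorname{dist}(\cdot,S_k)\}/\ell_k$, and suppose the maximum tends to infinity. Then $\ell_k(y_k)\to0$, and Lemma 5.3(a) forces $d_\Omega(y_k)\le C\ell_k(y_k)$. The rescalings at $(y_k,\ell_k(y_k))$ are locally bounded and equal $1$ at $0$. By Lemma 3.1, this contradicts (∗).

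In particular, $S_k\ne\emptyset$ for large $k$.

**Step 2.** We claim that $S_k$ stays away from $\partial\Omega$.

Let $r_k=\min_{S_k}d_\Omega$ be attained at $y_k$, and suppose $r_k\to0$. Rescale at $(y_k,r_k)$. We obtain solutions $v_k$ on domains $\Omega_k\to\Pi$, with $v_k(0)\ge1$.

The rescaled points of $S_k$ lie in $\{d_{\Omega_k}\ge1\}$, and they are uniformly separated by Lemma 5.3(b). By (10), Lemma 5.2 applies on $\Pi$, and $v_k\le C$ on $\{d_{\Omega_k}\le1/2\}$. Case (i) contradicts (∗), so case (ii) holds.

There are finitely many poles, because each carries energy $E$. The functions $m_kv_k$ solve a linear equation whose potential $v_k^{p_k-1}$ is bounded on $\{d_{\Omega_k}<1/2\}$. By Lemma 3.2, the limit $w$ vanishes continuously on $\partial\Pi$. Proposition 4.4 now contradicts the equations $Dh_j(\zeta_j)=0$ in (8).

**Step 3.** By Step 2 and Lemma 5.3(b), the sets $S_k$ are uniformly separated and lie in a compact subset of $\Omega$. By (10), $u_k$ is bounded near $\partial\Omega$. Since $M_k\to\infty$, case (ii) of Lemma 5.2 holds on $\Omega$, with finitely many poles $\xi_1,\dots,\xi_N$. By Lemma 5.1, $M_k/\max_ju_k(\xi_{j,k})\to1$. So we may take $m_k=M_k$, and then $\min b_j=1$.

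Let $\Omega'$ be $\Omega$ with small closed balls around the poles removed. By the boundary Hölder estimate, $u_k\to0$ uniformly on $\Omega'$. The maximum principle gives

$$\sup_{\Omega'}M_ku_k\le C+C\Big(\sup_{\Omega'}u_k^{p_k-1}\Big)\sup_{\Omega'}M_ku_k.$$

Thus $M_ku_k$ is bounded on $\Omega'$, and equicontinuous up to $\partial\Omega$. It follows that $w=\sum b_jG(\cdot,\xi_j)$. This proves assertion 2 and, with Lemma 5.1, assertion 1.

Finally,

$$h_j=-b_jH(\cdot,\xi_j)+\sum_{i\ne j}b_iG(\cdot,\xi_i),\qquad D\mathcal R(\xi)=2D_1H(\xi,\xi).$$

So (8) is assertion 3. ∎

## 7. Proof of Theorem A

Suppose $M_k$ were bounded along a subsequence. A further subsequence would converge uniformly to a solution of the critical problem with energy $E$. This would be a compactly supported extremal of the Folland–Stein inequality, contrary to (L1).

So Theorem B applies, with $N=1$ and $b_1=1$. This proves the first assertion.

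**Least-energy solutions.** These attain

$$\Lambda_k=\inf_{v\in S^1_0(\Omega)\setminus\{0\}}\frac{\|\nabla v\|_2^2}{\|v\|_{p_k+1}^2}.$$

The numbers $\Lambda_k$ tend to the sharp constant [PPT1], so $\mathcal E(u_k)\to E$.

For a kernel $K$, write $K[f]=\iint K(\xi,\eta)f(\xi)f(\eta)$. By duality,

$$G[f]\le\Lambda_k^{-1}\|f\|^2_{(p_k+1)/p_k},$$

with equality for $f_k=u_k^{p_k}$.

Fix $\eta\in\Omega$ and a small $r>0$. Let $f_k'$ be the restriction of $f_k$ to $B_r(\xi_0)$, and let $g_k$ be its left translate to $B_r(\eta)$. The norm of $g_k$ is at most that of $f_k$. Hence

$$G[g_k]\le G[f_k]\le G[f_k']+2\int_{\Omega\setminus B_r(\xi_0)}u_k^{p_k+1}=G[f_k']+o(M_k^{-2}).$$

Since $\Gamma[g_k]=\Gamma[f_k']$, this says $H[g_k]\ge H[f_k']-o(M_k^{-2})$. Multiply by $M_k^2$ and use $M_kf_k'\rightharpoonup A\boldsymbol\delta_{\xi_0}$. We obtain $\mathcal R(\eta)\ge\mathcal R(\xi_0)$.

**The Korányi ball.** Let $\Omega=B_1$. Then $G(\cdot,0)=\Gamma(\cdot,0)-\kappa$, so $\mathcal R(0)=\kappa$. It suffices to prove

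$$\mathcal R(\xi)\ge\kappa(1-|\xi|^4)^{-n}.\tag{11}$$

Let $\mathcal R'$ be the Robin function of the exterior of the ball. For $|\xi|<1<|\xi'|$ we have the following analogue of Lavrentiev's inequality:

$$\mathcal R(\xi)\,\mathcal R'(\xi')\ge\Gamma(\xi,\xi')^2.\tag{12}$$

To see this, extend $G(\cdot,\xi)$ by zero. Then $\Gamma(\cdot,\xi)-G(\cdot,\xi)$ is the $\Gamma$-potential of a positive measure $\omega$ on $\partial B_1$. This potential equals $\Gamma(\cdot,\xi)$ outside $B_1$. Define $\omega'$ in the same way from the exterior domain and $\xi'$.

The $\Gamma$-energies of $\omega$ and $\omega'$ are $\mathcal R(\xi)$ and $\mathcal R'(\xi')$. Their mutual energy is $\Gamma(\xi,\xi')$. So (12) is the Cauchy–Schwarz inequality.

The CR inversion $\iota$ satisfies $d(\iota\xi,\iota\eta)=d(\xi,\eta)/(|\xi||\eta|)$, and its Kelvin transform preserves harmonicity [K]. Hence $\mathcal R'(\iota\xi)=|\xi|^{4n}\mathcal R(\xi)$. By the unitary symmetries and the map $(z,t)\mapsto(\bar z,-t)$, the function $\mathcal R'$ depends only on $|z|$ and $|t|$. So we may replace $\iota\xi$ by $\xi'=\delta_{a^{-2}}\xi$, where $a=|\xi|>0$.

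Now (12) gives $\mathcal R(\xi)\ge\kappa\,(a\,d(\xi,\xi'))^{-2n}$. For $\xi=(z,t)$,

$$\big(a\,d(\xi,\xi')\big)^4=a^{-4}\big[|z|^4(1-a^2)^4+t^2(1-a^4)^2\big]\le(1-a^4)^2.$$

This proves (11). ∎

## 8. Proof of Theorem C

The main estimate holds on every bounded smooth domain. Let $p$ range over a compact subset of $(1,p^*]$. We claim that every solution of (1) satisfies, for $0<\theta\le r_0$,

$$\varepsilon\int_{\{d_\Omega\le\theta\}}u^{p+1}\le C\theta\,F(u),\qquad\int_{\{d_\Omega>\theta\}}u^{p+1}\le C_\theta.\tag{13}$$

The second bound follows from Proposition 5.4 by a finite covering.

For the first, let $r\le\theta$ and take a maximal $r/8$-separated set $\{y_j\}$ in the layer $\{r/2<d_\Omega\le r\}$. The balls $B^j=B_{d_\Omega(y_j)/4}(y_j)$ cover the layer, and the balls $B_{2r}(y_j)$ have bounded overlap. The rescaled Proposition 5.4 and (5) give

$$\varepsilon\int_{B^j}u^{p+1}\le Cr^{Q-2}\Big(\inf_{B^j}u\Big)^2\le Cr\,F(u;B_{2r}(y_j)).$$

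A finite sum of lower limits is at most the lower limit of the sum. So the layer contributes at most $CrF(u)$. Summing over $r=2^{-i}\theta$ proves (13).

**Proof of (a).** Here $\varepsilon\ge p^*-p_1$. Lemma 4.1 and (13) give

$$\mathcal E(u)\le C\theta\,\mathcal E(u)+C_\theta.\tag{14}$$

Choosing $\theta$ small bounds the energy. Then $u^{p-1}$ is bounded in $L^q$ with $q=(p^*+1)/(p_1-1)>Q/2$. Moser iteration bounds $\|u\|_\infty$.

**Proof of (b).** Now $F(u)\le C\varepsilon\,\mathcal E(u)$, so the factor $\varepsilon$ in (13) cancels. Thus (14) holds uniformly for $p\in[p_0,p^*)$, and the energy is bounded.

By (a), any sequence with $M_k\to\infty$ has $p_k\to p^*$. Theorem B therefore applies to it. Arguing by contradiction, we obtain the bound near $\partial\Omega$ and the bound $\varepsilon\|u\|_\infty^2\le C$.

For the lower bound, fix one ball $B=B_{r/4}(\xi)$ as in (5). Then

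$$\Big(\inf_Bu\Big)^2\le CF(u)\le C\varepsilon.$$

It remains to show $\|u\|_\infty\inf_Bu\ge c$. Along a sequence with $M_k\to\infty$, this follows from Theorem B and the minimum principle.

Suppose instead that $M_k$ is bounded. Testing the equation with $u_k$ shows that $M_k^{p_k-1}$ is at least the first Dirichlet eigenvalue, so $M_k\ge c$. The boundary Hölder estimate keeps the maximum points in a compact subset of $\Omega$. The Harnack inequality then gives $\inf_Bu_k\ge c$. ∎
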